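\documentclass[11pt]{article}
\usepackage{mathrsfs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cG}{\mathcal{G}}

\title{\Large \bf Extension Closures and the Stability of\\
Gorenstein Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
For an additive full subcategory $\sC$ of an abelian category, Huang
proved that the Gorenstein category $\cG(\sC)$ does not grow when its
construction is repeated, and that it is closed under direct summands.
We give a short proof of both statements from the snake lemma. We close
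$\cG^2(\sC)$ under suitable extensions and find one syzygy and one
cosyzygy of each object inside this closure. Stability follows by
splicing, and closure under direct summands follows from stability.
\end{abstract}

\vspace{0.5cm}

\centerline{\large \bf 1. Introduction}

\vspace{0.2cm}

The modules of G-dimension zero of Auslander and Bridger [AB], and the
Gorenstein projective and injective modules of Enochs and Jenda [EJ1],
all arise as images in doubly infinite exact complexes. Sather-Wagstaff,
Sharif and White [SSW] gave the construction a general form. It attaches
to each additive full subcategory $\sC$ of an abelian category a second
such subcategory $\cG(\sC)$ (see Definition 2.2), and so it can be
repeated: $\cG^1(\sC)=\cG(\sC)$ and $\cG^{n+1}(\sC)=\cG(\cG^n(\sC))$.
For self-orthogonal $\sC$ they showed that the repetition produces no new
objects and that $\cG(\sC)$ is closed under direct summands. They asked
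whether the first statement holds for every $\sC$ ([SSW, Question 5.8]).
Huang removed the hypothesis from both statements.

\vspace{0.2cm}

{\bf Theorem 1.1.} ([Hu, Theorem 1.4]) {\it The following hold for every
additive full subcategory $\sC$ of an abelian category $\sA$.

(1) $\cG^n(\sC)=\cG(\sC)$ for all $n\geq 1$.

(2) Every direct summand of an object of $\cG(\sC)$ lies in $\cG(\sC)$.}

\vspace{0.2cm}

Huang builds a resolution of the last term of a short exact sequence from
resolutions of the other two, by a pull-back and an iterated horseshoe
construction. A second induction extends this to long exact sequences and
gives (1), and a separate recursion gives (2); see [Hu, 3.6--3.9, 4.1 and
4.6]. Hu, Zhang and Zhou [HZZ] carried this method over to extriangulated
categories. The stability question is also studied by Bennis,
Garc\'{\i}a Rozas and Oyonarte [BGO]; we have not been able to consult
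that text, and make no comparison with it.

The earlier proof closest to ours is that of Kong and Zhang [KZ, Theorem
3.1], who obtain a slightly stronger form of (1). They coresolve an object
one term at a time, keeping each cosyzygy an extension of two objects: an
image in the given complex, and an object of $\cG(\sC)$. To preserve this
shape they use a lemma on push-outs, a four-step diagram argument ([KZ,
Lemmas 3.2 and 3.3]), and the horseshoe lemma for complete resolutions
([SSW, Proposition 4.4]).

Our observation is that no shape needs to be preserved. If all finitely
iterated extensions of objects of $\cG^2(\sC)$ are allowed from the start,
then it is enough to construct a {\it first} syzygy, and this takes two
applications of one lemma. The proof uses no pull-backs or push-outs,
never combines two resolutions into a third, and needs no earlier theorem
about $\cG(\sC)$. Part (2) requires no further recursion.

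In Section 2, we fix terminology and record the form of the snake lemma
that we need. In Section 3, we construct the first syzygy. In Section 4,
we deduce Theorem 1.1, and note that the same argument gives the stronger
statement of Kong and Zhang.

\vspace{0.5cm}

\centerline{\large \bf 2. Preliminaries}

\vspace{0.2cm}

From now on $\sA$ is an abelian category, $\Hom$ stands for $\Hom_{\sA}$,
and $\sC$ and $\sD$ are additive full subcategories of $\sA$.

\vspace{0.2cm}

{\bf Definition 2.1.} (cf. [KZ]) An exact sequence in $\sA$ is
{\it $\sD$-biexact} if it stays exact under $\Hom(D,-)$ and $\Hom(-,D)$
for all $D\in\sD$. The word {\it biexact} alone means $\sC$-biexact. An
epimorphism $f:A\to B$ is {\it biexact} if the sequence
$0\to\Ker f\to A\to B\to 0$ is biexact.

\vspace{0.2cm}

Since $\Hom$ is left exact, a short exact sequence $0\to K\to A\to B\to 0$
is $\sD$-biexact if and only if $\Hom(D,A)\to\Hom(D,B)$ and
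$\Hom(A,D)\to\Hom(K,D)$ are surjective for all $D\in\sD$. This always
holds for a split sequence.

\vspace{0.2cm}

{\bf Definition 2.2.} ([SSW]) A {\it complete $\sD$-resolution} is a
$\sD$-biexact exact sequence $\cdots\to D_1\to D_0\to D_{-1}\to\cdots$
with all $D_i\in\sD$. The {\it Gorenstein category} $\cG(\sD)$ is the
additive full subcategory of objects isomorphic to the image of a
differential in some complete $\sD$-resolution.

\vspace{0.2cm}

Both parts of the next lemma come directly from the definitions. The
periodic complex in (2) is taken from the proof of [SSW, Proposition
4.11], where it is used for summands in the self-orthogonal case.

\vspace{0.2cm}

{\bf Lemma 2.3.} {\it (1) An exact sequence
$X_\bullet:\ \cdots\to X_1\to X_0\to X_{-1}\to\cdots$, with images
$M_i=\Im(X_i\to X_{i-1})$, is $\sD$-biexact if and only if every sequence
$0\to M_{i+1}\to X_i\to M_i\to 0$ is $\sD$-biexact.

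(2) Every direct summand of an object of $\sD$ lies in $\cG(\sD)$. In
particular, $\sC\subseteq\cG(\sC)\subseteq\cG^2(\sC)$.}

\vspace{0.2cm}

{\it Proof.} (1) By left exactness, the homology groups of
$\Hom(D,X_\bullet)$ are the cokernels of the maps
$\Hom(D,X_i)\to\Hom(D,M_i)$, and those of $\Hom(X_\bullet,D)$ are the
cokernels of the maps $\Hom(X_i,D)\to\Hom(M_{i+1},D)$.

(2) A summand of $D\in\sD$ is the image of an idempotent $e:D\to D$. The
complex
$$\cdots\longrightarrow D\xrightarrow{\,1-e\,}D\xrightarrow{\ e\ }D
\xrightarrow{\,1-e\,}D\longrightarrow\cdots$$
is spliced from split short exact sequences, so it is a complete
$\sD$-resolution. \hfill$\square$

\vspace{0.2cm}

The following is the snake lemma for biexact sequences. Statements of this
kind are standard; compare [Hu, Lemma 2.5] and [HZZ, Section 3].

\vspace{0.2cm}

{\bf Lemma 2.4.} {\it Suppose that
$$\xymatrix{
0\ar[r] & A'\ar[r]\ar[d]^{f'} & A\ar[r]\ar[d]^{f}
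        & A''\ar[r]\ar[d]^{f''} & 0\\
0\ar[r] & B'\ar[r] & B\ar[r] & B''\ar[r] & 0}$$
commutes and has biexact rows, and let $K',K,K''$ be the kernels of
$f',f,f''$. If $f'$ and $f''$ are biexact epimorphisms, then so is $f$,
and $0\to K'\to K\to K''\to 0$ is a biexact exact sequence.}

\vspace{0.2cm}

{\it Proof.} By the snake lemma, $f$ is epic and the sequence of kernels
is exact. Fix $C\in\sC$. After applying $\Hom(C,-)$, the rows are still
exact and the outer vertical maps are still surjective. So, by the snake
lemma again, $\Hom(C,A)\to\Hom(C,B)$ and $\Hom(C,K)\to\Hom(C,K'')$ are
surjective.

Now write $X^*=\Hom(X,C)$. A morphism $K'\to C$ extends to $A'$ and then
to $A$, and the result can be restricted to $K$. Hence $K^*\to(K')^*$ is
surjective. Restriction is therefore a morphism of short exact sequences
from $0\to(A'')^*\to A^*\to(A')^*\to 0$ to
$0\to(K'')^*\to K^*\to(K')^*\to 0$. It is surjective on the outer terms,
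so $A^*\to K^*$ is surjective. These are the four surjections required.
\hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 3. The construction of one syzygy and one cosyzygy}

\vspace{0.2cm}

A class of objects is {\it closed under biexact extensions} if it contains
the middle term of a biexact short exact sequence whenever it contains the
two outer terms. Let $\sF$ be the smallest such class containing
$\cG^2(\sC)$.

\vspace{0.2cm}

{\bf Proposition 3.1.} {\it For every $X\in\sF$ there are biexact exact
sequences
$$0\to K\to C_0\to X\to 0\qquad\mbox{and}\qquad 0\to X\to C^0\to L\to 0$$
with $C_0,C^0\in\sC$ and $K,L\in\sF$.}

\vspace{0.2cm}

{\it Proof.} Biexactness, $\cG^2(\sC)$ and $\sF$ are unchanged on passing
to $\sA^{op}$, so it suffices to find the first sequence. Call an
epimorphism {\it admissible} if it is biexact and its kernel lies in
$\sF$. Since $\sF$ is closed under biexact extensions, we have:

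\vspace{0.1cm}

$(*)$ {\it In the diagram of Lemma 2.4, if $f'$ and $f''$ are admissible,
then so is $f$.}

\vspace{0.1cm}

\noindent Let $\sS$ be the class of objects $X$ for which there is an
admissible epimorphism $C\to X$ with $C\in\sC$. We must show that
$\sF\subseteq\sS$. By the minimality of $\sF$, this follows from (a) and
(b) below.

(a) {\it $\sS$ contains $\cG^2(\sC)$.} Let $M\in\cG^2(\sC)$. A complete
$\cG(\sC)$-resolution is biexact, because $\sC\subseteq\cG(\sC)$. So Lemma
2.3(1) gives a biexact epimorphism $p:G\to M$ with $G\in\cG(\sC)$ and
$\Ker p\in\cG^2(\sC)$. Applied to a complete $\sC$-resolution of $G$, it
also gives the biexact top row of the commutative diagram
$$\xymatrix{
0\ar[r] & G'\ar[r]\ar[d] & C\ar[r]^{q}\ar[d]^{pq}
        & G\ar[r]\ar[d]^{p} & 0\\
0\ar[r] & 0\ar[r] & M\ar@{=}[r] & M\ar[r] & 0,}$$
with $C\in\sC$ and $G'\in\cG(\sC)\subseteq\sF$. The outer vertical maps
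are admissible. By $(*)$ so is $pq$, and hence $M\in\sS$.

(b) {\it $\sS$ is closed under biexact extensions.} Here we use the first
step of the usual horseshoe construction (cf. [EJ2, Lemma 8.2.1]). Let
$0\to X'\xrightarrow{\,u\,}X\xrightarrow{\,v\,}X''\to 0$ be biexact, and
let $f':C'\to X'$ and $f'':C''\to X''$ be admissible, with $C',C''\in\sC$.
By biexactness, $f''=vh$ for some $h:C''\to X$. Then the diagram
$$\xymatrix{
0\ar[r] & C'\ar[r]\ar[d]^{f'} & C'\oplus C''\ar[r]\ar[d]^{(uf',\,h)}
        & C''\ar[r]\ar[d]^{f''} & 0\\
0\ar[r] & X'\ar[r]^{u} & X\ar[r]^{v} & X''\ar[r] & 0}$$
commutes, and its top row splits. By $(*)$ the middle map is admissible,
and hence $X\in\sS$. \hfill$\square$

\vspace{0.5cm}

\centerline{\large \bf 4. Stability and direct summands}

\vspace{0.2cm}

{\it Proof of Theorem 1.1.} (1) Let $M_0\in\sF$. Applying Proposition 3.1
repeatedly in both directions, we get biexact exact sequences
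$$0\to M_{i+1}\to C_i\to M_i\to 0\qquad(i\in\mathbb{Z})$$
with $C_i\in\sC$ and $M_i\in\sF$. By Lemma 2.3(1) they splice to a
complete $\sC$-resolution, so $M_0\in\cG(\sC)$. Therefore
$$\cG(\sC)\subseteq\cG^2(\sC)\subseteq\sF\subseteq\cG(\sC).\eqno{(4.1)}$$
Thus $\cG(\cG(\sC))=\cG(\sC)$, and $\cG^n(\sC)=\cG(\sC)$ for all $n\geq1$.

(2) By Lemma 2.3(2), a direct summand of an object of $\cG(\sC)$ lies in
$\cG^2(\sC)$, which equals $\cG(\sC)$ by (1). \hfill$\square$

\vspace{0.2cm}

{\it Remark 4.1.} (1) By (4.1), $\cG(\sC)=\sF$ is closed under biexact
extensions. This is the first assertion of [SSW, Proposition 4.4]. It is
an ingredient of the proof in [KZ], and a consequence of the proof above.

(2) Let $\sH$ be the class of objects isomorphic to an image in a doubly
infinite exact sequence which has terms in $\cG(\sC)$ and is only assumed
to be $\sC$-biexact. We used three properties of $\cG^2(\sC)$: its
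definition is self-dual; it contains $\cG(\sC)$; and each of its objects
receives a biexact epimorphism from an object of $\cG(\sC)$, with kernel
again in the class. By Lemma 2.3, $\sH$ has all three. So the same proof,
with $\sH$ in place of $\cG^2(\sC)$, gives $\sH=\cG(\sC)$. This is [KZ,
Theorem 3.1].

(3) The constructions in [Hu, Section 3] also give formulas for the terms
of the resulting resolutions. Theorem 1.1 does not involve these formulas,
and we have not reproved them.

\vspace{0.5cm}

\end{document}
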